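\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Exact Hausdorff measure of the kinetic and stochastic Cantor set\\
and of other random recursive fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hausdorff measure, including its numerical factor, of a large
class of random recursive fractals in Euclidean space of any dimension. The
factor is given by one formula in terms of the growth of the moments of the
conserved quantity. For the stochastic Cantor set, of dimension
$d_f=(\sqrt{17}-3)/2$, we prove that in almost every realization the Hausdorff
measure with gauge $r^{d_f}(\ln\ln(1/r))^{1-d_f}$ equals $C$ times the limit of
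the sum of the $d_f$th powers of the interval sizes. The constant is fixed by a
quadratic recursion and satisfies $1.105<C<1.109$. For the dyadic stochastic
Cantor set with survival probability $p$ we find $C=p^p(1-p)^{1-p}/\Gamma(1+p)$.
The kinetic Cantor set has measure $1$ if the middle third is deleted, but
exactly $1/2$ if a random third is deleted. The formula also gives the Hausdorff
measure of fractal percolation in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Length, area and volume each answer two questions at once: in which dimension an
object should be measured, and how much of it there is. For fractals these
questions come apart. The first has been answered for a great many models
\cite{mandelbrot}. The second seldom has, because it calls for the best covering
by sets of arbitrary shape and size. Write $|U|$ for the diameter of $U$. Given an
increasing gauge function $\phi$, the Hausdorff measure of a set $K$ is
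\begin{equation}
\HH^\phi(K)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\phi(|U_i|):\
K\subset\bigcup_iU_i,\ |U_i|\le\delta\Big\}.
\end{equation}
The fractal dimension $d_f$, which we abbreviate to $d$, is the exponent at which
the measure with a power-law gauge drops from infinity to zero. For the triadic
Cantor set $d=\ln2/\ln3$, and the measure with gauge $r^d$ is one
\cite{hausdorff}.

Hassan, Hassan and Pavel \cite{hhp} studied two variants of this set in which the
intervals are divided one at a time. In the kinetic variant the three pieces are
equal. In the stochastic variant, treated earlier by Krapivsky and Ben-Naim
\cite{kb}, the two cuts are random. They obtained $d=\ln2/\ln3$ and $d=0.56155$
respectively, and concluded that the interval sizes obey $\sum_ix_i^d=1$ at all
times. With random cuts this law holds only on average. The sum is a martingale
with a random limit $W$ \cite{mw,bg}, and its dependence on the realization was
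later seen numerically in a dyadic model \cite{dyadic}. Its meaning has also been
sought in a symmetry of the rate equation \cite{noether}.

These models are random recursive constructions, whose dimension was found by
Falconer, Mauldin and Williams, and Graf \cite{falconer,mw,graf}. When $W$ is
random, the gauge $r^d$ gives them measure zero. The work closest to the present
one is the memoir of Graf, Mauldin and Williams \cite{gmw}; see
Ref.~\cite{troscheit} for a later survey. They showed, under conditions on the
generator, that multiplying $r^d$ by a suitable power of $\ln\ln(1/r)$ makes the
measure positive and finite. The associated random measures were studied further
in Ref.~\cite{pz}. Self-similarity makes a Hausdorff measure of finite mean
proportional to $W$ when overlaps are negligible, but it says nothing about the
factor. That factor is known in two other settings. One is the boundary of a
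Galton--Watson tree \cite{liu,watanabe}, where only the cells of the construction
are needed as covering sets. The other consists of ranges of stable subordinators
and Brownian level sets \cite{hawkes,perkins}, where independent increments are
available. To our knowledge it has not been found for the stochastic Cantor set
or for fractal percolation, where a covering set may cut across any number of
cells.

In this article we find it. The formula applies in any dimension $n$ to every
generator with a bounded number of non-overlapping pieces, in the gauge
$r^d(\ln\ln(1/r))^{1-d/n}$. No lower bound on the sizes of the pieces or on the
gaps between them is needed. Under two further hypotheses it applies to the other
gauges of Ref.~\cite{gmw} as well. We follow the classical scheme of a density
estimate and an economical covering \cite{rt,tw,gmw}. Two estimates make the
scheme exact. The first shows that the very small cells which crowd around a
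typical point do not affect the constant. The second shows that, when $W$ is
exceptionally large, a ball carries the share of the fluctuation that corresponds
to its volume.

The article is arranged as follows. In section II we define the general model and
prove the formula. In section III we apply it to the kinetic Cantor set, in
section IV to the stochastic Cantor set and its dyadic counterpart, and in
section V to fractal percolation. Section VI is a summary.

\section{Random recursive set (RRS)}

Let $O\subset\mathbb{R}^n$ be a non-empty bounded open set. Its closure $J$, of
diameter $\Delta$, is the initiator. The generator is a random list of
similarities $S_1,\dots,S_N$ with ratios $T_i\in(0,1)$, such that the sets
$S_i(O)$ are disjoint subsets of $O$. We assume that $\E N>1$ and that $N\le M$
for a fixed integer $M$. The RRS is built as follows.
\begin{itemize}
\item[(a)] Attach an independent copy $(S^v_1,\dots,S^v_{N_v})$ of the generator to
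each word $v$ in the letters $1,\dots,M$. Generation $0$ consists of the empty
word, whose map $F_\emptyset$ is the identity.
\item[(b)] A word $v$ of generation $g$ has the children $vi$, $i\le N_v$, in
generation $g+1$, with maps $F_{vi}=F_v\circ S^v_i$. Let $r_v$ be the ratio of
$F_v$, and call $J_v=F_v(J)$ a cell.
\item[(c)] Let $K$ be the set of points that lie in a cell of every generation.
\end{itemize}
Put $\varrho(s)=\E\sum_iT_i^s$, so that the sum of $r_v^s$ over generation $g$ has
mean $\varrho(s)^g$. The number $d$ is the root of $\varrho(d)=1$. Since
$\varrho(2d)<1$, the largest ratio in generation $g$ tends to zero almost surely.
The sum $W^{(g)}$ of $r_v^d$ over generation $g$ is a martingale. We check below
that it is bounded in $L^2$, so its limit $W$ has mean one. Let $W_v$ be the
corresponding limit for the construction rooted at $v$. Give mass $r_v^dW_v$ to the
infinite lines of descent through $v$, and send each line to the point common to
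its cells. This defines the natural measure $\mu$ on $K$, with $\mu(K)=W$.

Choose $\beta\le n$ such that $\sum_iT_i^\beta\le1$ almost surely. Comparing
volumes shows that $\beta=n$ is always allowed. Put $\alpha=d/\beta\in(0,1]$ and
\begin{equation}
\label{eq:kappa}
\phi(r)=r^d\Big(\ln\ln\frac1r\Big)^{1-\alpha},\qquad
\Lambda(\theta)=\ln\E e^{\theta W},\qquad
\kappa=\limsup_{\theta\to\infty}\frac{\Lambda(\theta)}{\theta^{1/\alpha}} .
\end{equation}
We hold the double logarithm constant above some small $r_0$, so that $\phi$ is
increasing, and we set $\phi(0)=0$ and $0^0=1$. We also need a constant $\Theta$
such that, almost surely,
\begin{equation}
\label{eq:Theta}
\sum_{v\in\mathcal A}r_v^\beta\le\Theta\,\Big|\bigcup_{v\in\mathcal A}J_v\Big|^\beta
\end{equation}
for every finite family $\mathcal A$ of cells none of which descends from another.
There are two cases.
\begin{itemize}
\item[(A)] $\beta=n$. We take $\Theta=\omega_n/(2^n\vol O)$, where $\omega_n$ is
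the volume of the unit ball. Then Eq.~(\ref{eq:Theta}) follows from the
isodiametric inequality $\vol U\le\omega_n(|U|/2)^n$ \cite{eg}. Nothing more is
assumed.
\item[(B)] $\beta<n$. We take the smallest $\Theta$ for which
Eq.~(\ref{eq:Theta}) holds. We assume that it is finite and that the upper limit in
Eq.~(\ref{eq:kappa}) is a limit.
\end{itemize}
Our main result is the following. \emph{In both cases $\kappa$ is finite. If
$\kappa>0$, then almost surely, for all Borel sets $A$,}
\begin{equation}
\label{eq:main}
\HH^\phi(K\cap A)=\frac{\alpha^\alpha(1-\alpha)^{1-\alpha}}{(\kappa\Theta)^\alpha}\,\mu(A).
\end{equation}
\emph{If $\kappa=0$, then $\HH^\phi(K)=\infty$ almost surely on the event $W>0$.}

The rest of this section is the proof. We write $\chi=\kappa\Theta$ and
\begin{equation}
\label{eq:D}
D=\frac{\chi^\alpha}{\alpha^\alpha(1-\alpha)^{1-\alpha}}
=\inf_{s>0}\frac{1+\chi s^{1/\alpha}}{s},
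\end{equation}
so that Eq.~(\ref{eq:main}) reads $\HH^\phi(K\cap A)=\mu(A)/D$. The letter $c$
denotes a finite constant that may change from line to line.

\emph{Growth of the moments.} We begin with $\kappa<\infty$, using a moment
argument of the kind found in Ref.~\cite{gmw}. Fix $g$, let
$m_k=\E(W^{(g)})^k$, and put $T_i=0$ for $i>N$. By the martingale property,
$m_k\le\E(W^{(g+1)})^k$. Decomposing $W^{(g+1)}$ at the first generation gives,
for $k\ge2$,
\begin{equation}
\big(1-\varrho(kd)\big)\frac{m_k}{k!}\le
{\sum}'\ \E\Big[\prod_{i=1}^MT_i^{dk_i}\Big]\prod_{i=1}^M\frac{m_{k_i}}{k_i!},
\end{equation}
where the sum is over $k_1+\dots+k_M=k$ with $0\le k_i<k$. Since
$\sum_iT_i^\beta\le1$, the arithmetic-geometric mean inequality gives
$\prod_iT_i^{dk_i}\le\prod_i(k_i/k)^{\alpha k_i}$. Hence the numbers
$t_k=k^{\alpha k}m_k/k!$ obey $t_0=t_1=1$ and
$t_k\le b\,{\sum}'\prod_it_{k_i}$, with $b=1/(1-\varrho(2d))$. By induction,
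$t_k$ is for $k\ge1$ at most the coefficient of $z^k$ in the solution of
\begin{equation}
y=z+b\big[(1+y)^M-1-My\big],\qquad y(0)=0 .
\end{equation}
This solution is analytic near $0$, so $t_k\le A_0^k$ with $A_0$ independent of
$g$. Thus the martingale is bounded in $L^2$, and
\begin{equation}
\E e^{\theta W}\le\sum_k\frac{(A_0\theta)^k}{k^{\alpha k}}
\le2\sup_k\frac{(2A_0\theta)^k}{k^{\alpha k}}
\le2\exp\big[(2A_0\theta)^{1/\alpha}\big].
\end{equation}
Therefore $\kappa<\infty$. As $\Lambda$ is convex and $\Lambda(0)=0$, for each
$\kappa'>\kappa$ there is $C_0$ such that, for all $\theta\ge0$,
\begin{equation}
\label{eq:Lambda}
\Lambda(\theta)\le\kappa'\theta^{1/\alpha}+C_0\min(1,\theta),\qquad
\Lambda(\theta+1)\le\kappa'\theta^{1/\alpha}+C_0 .
\end{equation}

\emph{Stopping at a given size.} Divide cells only as long as their ratio exceeds
$\delta$. Let $\CC_\delta$ be the resulting family of undivided words; it consists
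of the empty word if $\delta\ge1$. Let $\FF_\delta$ be the $\sigma$-field of the
generators used. Given $\FF_\delta$, the constructions rooted at the words of
$\CC_\delta$ are independent copies of the whole. For any closed set $U$,
\begin{equation}
\label{eq:sandwich}
\sum_{v\in\CC_\delta,\ J_v\subset U}r_v^dW_v\ \le\ \mu(U)\ \le
\sum_{v\in\CC_\delta,\ J_v\cap U\ne\emptyset}r_v^dW_v ,
\end{equation}
and the same holds with a generation in place of $\CC_\delta$. Taking $U=J$ gives
$\E\sum_{v\in\CC_\delta}r_v^d=1$.

For $\delta<1$ let $\mathcal E_\delta\supset\CC_\delta$ be the set of all children
of words with ratio above $\delta$. By volume, one generation contains at most
$\delta^{-n}$ words with ratio above $\delta$. The probability that generation $g$
contains any is at most $\delta^{-s}\varrho(s)^g$ for every $s>0$, and
$\varrho(s)\to0$ as $s\to\infty$. Consequently
\begin{equation}
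\label{eq:count}
\E\exp(C\,\#\mathcal E_\delta)<\infty\qquad\text{for every }C .
\end{equation}

\emph{Crowding of small cells.} The ratios $T_i$ may be arbitrarily small, so a
cell of $\CC_\delta$ may have any number of neighbours. Each brings an error term
from Eq.~(\ref{eq:Lambda}), and we must control their sum. Fix $C,\lambda>0$, and
let $\delta<1$ and $\theta\delta^d\ge1$. Put $f(y)=\min(1,\theta y^d)$ for
$y\le\delta$ and $f(y)=0$ for $y>\delta$. For $u\in\CC_\delta$, let $Y(u)$ be the
sum of $f(r_v)$ over all $v\in\CC_\delta$ with $\dist(J_u,J_v)\le\lambda\delta$.
We claim that
\begin{equation}
\label{eq:crowd}
\E\sum_{u\in\CC_\delta}r_u^d\,e^{CY(u)}\le(2\theta\delta^d)^{C'},
\end{equation}
with $C'$ independent of $\delta$ and $\theta$.

To prove this we sort the neighbours by the size of their parents. Let
$\delta_j=2^j\delta$, and let $j_*$ be the first index with $\delta_{j_*}\ge1$.
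Write $\CC_j,\FF_j$ for $\CC_{\delta_j},\FF_{\delta_j}$, and $u_j$ for the ancestor
of $u$ in $\CC_j$. Here a word counts among its own ancestors and descendants. Call
$w\in\CC_{j+1}$ large if $r_w>\delta_j$. For such $w$, let $Z_w$ be the sum of
$f(r_v)$ over the children $v$ of those descendants of $w$ whose ratio exceeds
$\delta_j$. It is $\FF_j$-measurable. For $a\in\CC_{j+1}$, let $\mathcal N_j(a)$
be the set of large $w\in\CC_{j+1}$ with $\dist(J_w,J_a)\le\lambda\delta$. The
corresponding sets $F_w(O)$ are disjoint, have volume at least
$\delta_j^n\vol O$, and lie in one ball of radius $(\lambda+4\Delta)\delta_j$. So
$\#\mathcal N_j(a)\le A_1$, a constant.

Every $v$ counted in $Y(u)$ has a parent with ratio in
$(\delta_j,\delta_{j+1}]$ for some $0\le j<j_*$. It is then counted in $Z_w$ for
some $w\in\mathcal N_j(u_{j+1})$. Hence the left side of Eq.~(\ref{eq:crowd}) is at
most $\E Q_0$, where
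\begin{equation}
Q_j=\sum_{u\in\CC_j}r_u^d\exp\Big(C\sum_{j\le i<j_*}\
\sum_{w\in\mathcal N_i(u_{i+1})}Z_w\Big),\qquad Q_{j_*}=1 .
\end{equation}
We obtain $Q_j$ from $Q_{j+1}$ by multiplying the term of each $a\in\CC_{j+1}$ by
$V_a\prod_{w\in\mathcal N_j(a)}e^{CZ_w}$, where $V_a$ is the sum of $(r_u/r_a)^d$
over the descendants $u\in\CC_j$ of $a$. If $a$ is not large, $V_a=1$. If it is
large, then $a\in\mathcal N_j(a)$ and $\E[V_a|\FF_{j+1}]=1$. Given $\FF_{j+1}$, the
pairs $(V_w,Z_w)$ of different large words are independent.

Since $\delta_j<r_w\le2\delta_j$, the words that enter $V_w$ and $Z_w$ belong to
the copy of $\mathcal E_{1/2}$ rooted at $w$. Both $V_w$ and $Z_w$ are at most the
size of that copy, and $f(r_v)\le2^df(\delta_jr_v/r_w)$. Using $e^x-1\le xe^x$, we
find that $\E[e^{CZ_w}|\FF_{j+1}]$ and $\E[V_we^{CZ_w}|\FF_{j+1}]$ are both at most
$1+\eta_j$, where
\begin{equation}
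\eta_j=2^dC\,\E\Big[\#\mathcal E_{1/2}\;e^{C\#\mathcal E_{1/2}}
\sum_{v\in\mathcal E_{1/2}}f(\delta_jr_v)\Big].
\end{equation}
Thus $\E Q_j\le e^{A_1\eta_j}\E Q_{j+1}$. For every $y>0$,
\begin{equation}
\sum_jf(2^jy)\le1+\log_2(\theta^{1/d}\delta)+\frac1{1-2^{-d}}
\le c\ln(2\theta\delta^d).
\end{equation}
With Eq.~(\ref{eq:count}) this gives $\sum_j\eta_j\le c\ln(2\theta\delta^d)$, which
proves Eq.~(\ref{eq:crowd}).

\emph{The lower bound on the measure.} Let $t>D$. By Eq.~(\ref{eq:D}) we can choose
$s>0$, $\kappa'>\kappa$, $\eta>0$ and an arbitrarily small $\varepsilon>0$ such
that
\begin{equation}
\label{eq:choice}
st-\kappa'\Theta\,\sigma^\beta s^{1/\alpha}\ge1+\eta,\qquad
\sigma=1+2(\sqrt n+\Delta)\varepsilon .
\end{equation}
For small $r$ put $L=\ln\ln(1/r)$, $\delta=\varepsilon r$ and
$\theta=sL^\alpha r^{-d}$. Then $\theta\phi(r)=sL$,
$\theta^{1/\alpha}r^\beta=s^{1/\alpha}L$ and
$\theta\delta^d=s\varepsilon^dL^\alpha\ge1$.

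For $u\in\CC_\delta$, consider the unions of closed grid cubes of side $\delta$
that meet $J_u$ and have diameter at most $r+2\sqrt n\,\delta$. Their number is
bounded independently of $u$ and $r$. Each determines the family
$\mathcal A\ni u$ of cells of $\CC_\delta$ that meet it. The union of these cells
has diameter at most $\sigma r$. Call $u$ heavy if
$\sum_{v\in\mathcal A}r_v^dW_v>t\phi(r)$ for one of these families. We use
$W_u\le e^{W_u}$ and Eqs.~(\ref{eq:Theta}) and (\ref{eq:Lambda}), and define $Y$
with $\lambda=\sigma/\varepsilon$. For each family this gives
\begin{equation}
\E\Big[W_u\exp\Big(\theta\sum_{v\in\mathcal A}r_v^dW_v\Big)\Big|\FF_\delta\Big]
\le\exp\big(\kappa'\Theta\sigma^\beta s^{1/\alpha}L+C_0+C_0Y(u)\big).
\end{equation}
Markov's inequality with Eqs.~(\ref{eq:crowd}) and (\ref{eq:choice}) now yields
\begin{equation}
\E\sum_{u\ \mathrm{heavy}}r_u^dW_u\le cL^{\alpha C'}e^{-(1+\eta)L}.
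\end{equation}
Along $r=e^{-\varepsilon k}$ we have $e^{-L}=1/(\varepsilon k)$, so the right side
is summable in $k$. By the Borel--Cantelli lemma, almost surely, almost every line
of descent meets a heavy word for only finitely many $k$. If a closed set $U$ meets
$J_u$ and has $|U|\le r$ and $\mu(U)>t\phi(r)$, then $u$ is heavy by
Eq.~(\ref{eq:sandwich}). The ratio of the values of $\phi$ at consecutive radii
tends to $e^{\varepsilon d}$. Letting $\varepsilon\to0$ and $t\to D$, we conclude
that almost surely, for $\mu$-almost every $x$,
\begin{equation}
\label{eq:density}
\limsup_{r\to0}\ \frac{\sup\{\mu(U):\ U\text{ closed},\ x\in U,\ |U|\le r\}}{\phi(r)}\le D .
\end{equation}
For $t>D$, let $E_k$ be the set of $x$ such that $\mu(U)\le t\phi(|U|)$ for every
closed $U\ni x$ with $|U|\le1/k$. Any covering of $K\cap A$ by closed sets of
diameter at most $1/k$ has $t\sum_i\phi(|U_i|)$ at least the outer $\mu$-measure of
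$A\cap E_k$. The sets $E_k$ increase to a set of full measure. Hence
\begin{equation}
\label{eq:lower}
\HH^\phi(K\cap A)\ge\mu(A)/t\qquad\text{for every }t>D .
\end{equation}
This settles the case $\kappa=0$. From now on $\kappa>0$.

\emph{A set that is filled optimally.} For a fixed compact set $B$ let
$\kappa(B)=\limsup_{\theta\to\infty}\theta^{-1/\alpha}\ln\E e^{\theta\mu(B)}$. We
show that for each $0<\chi'<\chi$ there is a $B$ with $|B|>0$ and
\begin{equation}
\label{eq:B}
\kappa(B)>\chi'|B|^\beta .
\end{equation}

In case (A) any closed ball $B\subset O$ will do. The idea is to bound from above
what the outside of the ball can contribute to $W$. For small $\delta$, let $B^-$
be the concentric ball whose radius is smaller by $\Delta\delta$, and put
$\tau=\vol B^-/\vol O$. Split $W=\sum_{v\in\CC_\delta}r_v^dW_v$ as $X+X'$, where
$X\le\mu(B)$ comes from the cells contained in $B$. The other cells miss $B^-$, so
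the sum of their $r_v^n$ is at most $1-\tau$. Given $\FF_\delta$, the variables $X$
and $X'$ are independent. By Eq.~(\ref{eq:Lambda}), H\"older's inequality with an
exponent $\xi>1$, and Eq.~(\ref{eq:count}),
\begin{equation}
e^{\Lambda(\theta)}
\le e^{\kappa'(1-\tau)\theta^{1/\alpha}}\,\E\big[e^{\theta X+C_0\#\CC_\delta}\big]
\le c\,e^{\kappa'(1-\tau)\theta^{1/\alpha}}\big(\E e^{\xi\theta\mu(B)}\big)^{1/\xi},
\end{equation}
with $c$ independent of $\theta$. Hence
$\kappa\le\kappa'(1-\tau)+\xi^{1/\alpha-1}\kappa(B)$. Letting $\xi\to1$,
$\kappa'\to\kappa$ and $\delta\to0$ gives
$\kappa(B)\ge\kappa\vol B/\vol O=\chi|B|^n$.

In case (B) put $\Theta'=\chi'/\kappa<\Theta$. With positive probability
Eq.~(\ref{eq:Theta}) fails for $\Theta'$. There are only countably many finite
families of words, finite unions of closed dyadic cubes, and lists of rationals. So
we can fix a family $\mathcal A$, such a union $B$, and rationals $\rho_v>0$ with
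$\sum_{v\in\mathcal A}\rho_v^\beta>\Theta'|B|^\beta$, for which the event
\[
\{\text{every }v\in\mathcal A\text{ occurs, with }J_v\subset B\text{ and }r_v\ge\rho_v\}
\]
has probability $\pi_0>0$. This event is independent of the $W_v$,
$v\in\mathcal A$. Therefore
$\E e^{\theta\mu(B)}\ge\pi_0\exp\sum_v\Lambda(\theta\rho_v^d)$. Since $\kappa$ is
now a limit, $\kappa(B)\ge\kappa\sum_v\rho_v^\beta$, which gives Eq.~(\ref{eq:B}).

We next turn Eq.~(\ref{eq:B}) into a tail estimate. Fix $0<t<t_1<D$. Choose
$\chi'<\chi$ and $0<\eta<1/2$ such that
$t_1\le(1-2\eta)^{1-\alpha}\chi'^{\,\alpha}/[\alpha^\alpha(1-\alpha)^{1-\alpha}]$.
The arithmetic-geometric mean inequality then gives
\begin{equation}
\label{eq:young}
\theta t_1L^{1-\alpha}\le\chi'\theta^{1/\alpha}+(1-2\eta)L
\qquad(\theta,L>0).
\end{equation}
For the set $B$ of Eq.~(\ref{eq:B}) we must have
\begin{equation}
\label{eq:tail}
\Prob\big(\mu(B)>t_1|B|^dL^{1-\alpha}\big)\ge e^{-(1-\eta)L}
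\quad\text{for infinitely many integers }L .
\end{equation}
Indeed, if this failed for all $L\ge L_0$, then by Eq.~(\ref{eq:young})
\[
\E e^{\theta\mu(B)/|B|^d}\le e^{\theta t_1L_0^{1-\alpha}}
+\sum_{L\ge L_0}e^{\theta t_1(L+1)^{1-\alpha}-(1-\eta)L}
\le c\,e^{\chi'\theta^{1/\alpha}},
\]
contrary to Eq.~(\ref{eq:B}). Below, $L$ runs through the integers of
Eq.~(\ref{eq:tail}).

\emph{Repeated trials along a line of descent.} Let $B^+$ be the closed
$\varepsilon$-neighbourhood of $B$, with $\varepsilon$ so small that
$t|B^+|^d+\varepsilon\le t_1|B|^d$. Put $h=t|B^+|^dL^{1-\alpha}$ and $g=L^2$. Call
a word $u$ of generation $g$ successful if $J_u\subset B^+$ and the \emph{other}
cells of that generation inside $B^+$ have total mass $\sum r_v^dW_v\ge h$. This
event and $r_u$ are together independent of $W_u$, so
\begin{equation}
q:=\E\sum_{u\ \mathrm{successful}}r_u^d=\E\sum_{u\ \mathrm{successful}}r_u^dW_u .
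\end{equation}
By Markov's inequality, outside an event of probability $c\varrho(2d)^g$ every cell
of generation $g$ has $\Delta r_v\le\varepsilon$ and $r_v^dW_v\le\varepsilon$.
Suppose that this holds and that the event in Eq.~(\ref{eq:tail}) occurs. Then the
cells inside $B^+$ have total mass at least $\mu(B)>h+\varepsilon$, and all of them
are successful. For large $L$ it follows that
\begin{equation}
q\ge\varepsilon\big(e^{-(1-\eta)L}-c\varrho(2d)^{L^2}\big)
\ge\frac\varepsilon2\,e^{-(1-\eta)L}.
\end{equation}

Let $k=\lceil e^{(1-\eta/2)L}\rceil$ and $G=(k+1)g$. For $u$ in generation $G$,
let $u^i$ be its ancestor in generation $ig$. Call $u$ unlucky if, for each
$i=1,\dots,k$, the word $u^{i+1}$ is unsuccessful in the construction rooted at
$u^i$. The $i$th trial and the ratio $r_{u^{i+1}}/r_{u^i}$ involve only generators
at words that extend $u^i$ but not $u^{i+1}$. These sets of words are disjoint for
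different $i$. The expectation therefore factorizes, and
\begin{equation}
\label{eq:unlucky}
\E\sum_{u\ \mathrm{unlucky}}r_u^d=(1-q)^k
\le\exp\Big(-\frac\varepsilon2e^{\eta L/2}\Big).
\end{equation}
Call $u$ short if $r_u|B^+|<\exp(-e^L)$. If $u$ is neither short nor unlucky, then
$J_u$ lies in a set $U=F_{u^i}(B^+)$, with $i\ge1$, for which
\begin{equation}
\label{eq:good}
\mu(U)\ge r_{u^i}^d\,h=t|U|^dL^{1-\alpha}\ge t\phi(|U|).
\end{equation}
The last step uses $|U|\ge\exp(-e^L)$. The diameters of these sets tend to zero as
$L\to\infty$.

The sum of $\phi(|J_u|)$ over short words is at most $cM^GL\exp(-de^L)$, which
tends to zero because $G=o(e^L)$. For the other words $\phi(|J_u|)\le cLr_u^d$, so
by Eq.~(\ref{eq:unlucky}) the mean of the sum over the remaining unlucky words also
tends to zero. By Fatou's lemma the total has lower limit zero almost surely. Thus
the points that lie in a short or unlucky cell for all large $L$ form a set of zero
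$\HH^\phi$-measure. Every other point of $K$ lies in arbitrarily small compact sets
of positive diameter that satisfy Eq.~(\ref{eq:good}).

\emph{The upper bound on the measure.} We finish with Vitali's selection. Let
$\Omega\supset A$ be open, and consider the compact sets $U\subset\Omega$ with
$0<|U|\le\delta$ and $\mu(U)\ge t\phi(|U|)$. Choose $U_1,U_2,\dots$ in turn, each
disjoint from its predecessors and of diameter at least half the supremum
available. Then $\sum_i\phi(|U_i|)\le\mu(\Omega)/t$, so either the selection stops
or $|U_i|\to0$. A non-exceptional point of $K\cap A$ outside
$U_1\cup\dots\cup U_j$ lies in an admissible set $U$ disjoint from these. This $U$
must meet a later $U_i$, and the first such has $|U_i|\ge|U|/2$. The point
therefore lies in the $2|U_i|$-neighbourhood of $U_i$. Up to a null set, we have
covered $K\cap A$ by sets of diameter at most $5\delta$ at a cost of at most
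\begin{equation}
\frac{\mu(\Omega)}t+5^d\sum_{i>j}\phi(|U_i|).
\end{equation}
Let $j\to\infty$, $\delta\to0$, $\mu(\Omega)\to\mu(A)$ and finally $t\to D$. We get
$\HH^\phi(K\cap A)\le\mu(A)/D$. None of the exceptional events depends on $A$.
Together with Eq.~(\ref{eq:lower}), this proves Eq.~(\ref{eq:main}).

The formula can be checked against a known value. The zero set of the Brownian
bridge is an RRS with $n=1$ and $d=1/2$ \cite{gmw}. Here $W$ is proportional to the
total local time $\ell$, which has the tail $\Prob(\ell>x)=e^{-x^2/2}$. Thus
$\kappa=1/[2(\E\ell)^2]$ and $\Theta=1$, and Eq.~(\ref{eq:main}) gives
$\HH^\phi(K)=\ell/\sqrt2$. This agrees with the theorem that Brownian local time is
the Hausdorff measure with gauge $(2r\ln\ln(1/r))^{1/2}$ \cite{perkins}.

\section{Kinetic Cantor set (KCS)}

How does the RRS relate to a process in which one interval is divided at a time?
Apart from their clocks, which play no role here, both algorithms of
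Ref.~\cite{hhp} start from $[0,1]$ and repeat two steps.
\begin{itemize}
\item[(a)] Draw a uniform point of $(0,1)$.
\item[(b)] If it falls in a surviving interval, apply the generator to that
interval.
\end{itemize}
An interval of size $x$ is hit with probability $x$ at each draw, so every interval
is eventually divided. The limit set is therefore the RRS of the generator, with
$O=(0,1)$. The constructions rooted at the current intervals are independent of the
past. Hence the sum of the $d$th powers of their sizes is the conditional
expectation of $W$ given the past. By martingale convergence,
\begin{equation}
\label{eq:conserved}
W=\lim_{j\to\infty}\big(x_1^d+x_2^d+\dots+x_j^d\big)\qquad\text{almost surely},
\end{equation}
where $x_1,\dots,x_j$ are the sizes when $j$ intervals are present.

If the middle one of three equal pieces is deleted, the limit is the classical
Cantor set, which has measure one. Reference~\cite{hhp} also considers deleting one
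of the three pieces at random, and notes that neither the rate equation nor the
dimension changes. Can the Hausdorff measure tell the two rules apart? Here
$\beta=d=\ln2/\ln3$, $\alpha=1$, $\phi(r)=r^d$, $W=1$ and $\Lambda(\theta)=\theta$.
We are in case (B) with $\kappa=1$, and it remains to find $\Theta$.

We first show that $\mu[0,y]\le(2y)^d$ for every choice of deletions. Let
$\zeta\in[0,1]$ be the supremum of $\mu[0,y]-(2y)^d$ over all choices and all
$y\ge0$. For $y\ge1/2$ the difference is not positive. For $y\le1/3$,
self-similarity and $3^d=2$ give
$\mu[0,y]\le\frac12[(6y)^d+\zeta]=(2y)^d+\zeta/2$. For $1/3<y<1/2$ put $z=6y-2$.
The function $(z+2)^d-z^d$ is decreasing and equals one at $z=1$, so
\begin{equation}
\mu[0,y]\le\tfrac12\big(1+z^d+\zeta\big)\le\tfrac12(z+2)^d+\tfrac12\zeta
=(2y)^d+\tfrac12\zeta .
\end{equation}
Thus $\zeta\le\zeta/2$ and $\zeta=0$. The measure $\mu$ has no atoms. By scaling
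and reflection, the part of any triadic interval within distance $y$ of one of its
ends has mass at most $(2y)^d$.

Now let $I$ be a closed subinterval of $[0,1]$ of positive mass. The smallest
triadic interval containing it is a cell, and by scaling we may take this cell to
be $[0,1]$. If $I$ contains both $1/3$ and $2/3$, then $\mu(I)\le1\le2|I|^d$.
Otherwise one of these points splits $I$ into parts of lengths $y$ and $y'$, each
within one third. Concavity then gives $\mu(I)\le(2y)^d+(2y')^d\le2|I|^d$. The left
side of Eq.~(\ref{eq:Theta}) is at most the mass of the convex hull of the cells,
so $\Theta\le2$.

Conversely, delete the last third at the first step. For the next $g-1$
generations, always delete the third farthest from the point $1/3$. This has
positive probability. All cells of generation $g$ then lie in an interval of length
$1/3+3^{-g}$, and their $r_v^d$ add up to one. Letting $g\to\infty$ gives
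$\Theta\ge3^d=2$. By Eq.~(\ref{eq:main}), the KCS with random deletion has
\begin{equation}
\HH^\phi(K)=\tfrac12\qquad\text{almost surely}.
\end{equation}

\section{Stochastic Cantor set (SCS)}

What is the measure when the cuts themselves are random? The generator of the SCS
cuts an interval at two independent uniform points and keeps the two outer pieces.
We are in case (A) with $n=\beta=1$, $\alpha=d$ and $\Theta=1$, so only $\kappa$
has to be found. The pair $(T_1,T_2)$ is uniform on the triangle $T_1,T_2>0$,
$T_1+T_2<1$, and
\begin{equation}
\E\,T_1^aT_2^b=\frac{2\,\Gamma(a+1)\Gamma(b+1)}{\Gamma(a+b+3)} .
\end{equation}
The equation $\varrho(d)=1$ becomes $d^2+3d=2$, so $d=(\sqrt{17}-3)/2$.

Put $a_k=\Gamma(kd+1)\,\E W^k/k!$. Taking the $k$th moment of
$W=T_1^dW_1+T_2^dW_2$ gives
\begin{equation}
\label{eq:ak}
(kd+1)(kd+2)\,a_k=2\sum_{j=0}^ka_ja_{k-j},\qquad a_0=1,\quad a_1=\Gamma(1+d).
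\end{equation}
For instance, $\E W^2=2\Gamma(1+d)^2/[3(1-d)\Gamma(1+2d)]\approx1.14$, so the limit
in Eq.~(\ref{eq:conserved}) does fluctuate.

For an entire function $F(\theta)=\sum_kf_k\theta^k$ with $f_k\ge0$, the type
$\kappa=\limsup\theta^{-1/d}\ln F(\theta)$ obeys the classical formula
$(e\kappa/d)^d=\limsup k^df_k^{1/k}$ \cite{boas}. We apply it to
$\E e^{\theta W}=\sum_ka_k\theta^k/\Gamma(kd+1)$. Stirling's formula then gives
\begin{equation}
\label{eq:type}
\kappa^d=\limsup_{k\to\infty}a_k^{1/k}.
\end{equation}
Let $\gamma=1+3/d=(13+3\sqrt{17})/4=6.342329\ldots$ Then
$(kd+1)(kd+2)-4=d^2(k-1)(k+\gamma)$. The substitution
$a_k=\frac{d^2}{2}\,[2\Gamma(1+d)/d^2]^k\,c_k$, for $k\ge1$, turns
Eq.~(\ref{eq:ak}) into
\begin{equation}
\label{eq:ck}
c_1=1,\qquad (k-1)(k+\gamma)\,c_k=\sum_{j=1}^{k-1}c_jc_{k-j}\quad(k\ge2).
\end{equation}
If $R$ is the radius of convergence of $\sum_kc_kz^k$, then
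$\kappa^d=2\Gamma(1+d)/(d^2R)$.

To locate $R$ we compare $c_k$ with the sequence $\tilde c_k=6(k+a)(6+6a)^{-k}$,
which also starts at one. Direct summation gives
\begin{equation}
\sum_{j=1}^{k-1}\tilde c_j\tilde c_{k-j}-(k-1)(k+\gamma)\tilde c_k
=\frac{6(k-1)}{(6+6a)^k}\big[(1+5a-\gamma)k+a(6a-\gamma)\big].
\end{equation}
For $a=(\gamma-1)/5$ the bracket equals $a(a-1)>0$, and induction in
Eq.~(\ref{eq:ck}) gives $c_k\ge\tilde c_k$. For $a=1.064$ the bracket is less than
$0.0444-0.0223k$, which is negative for $k\ge2$, and induction gives
$c_k\le\tilde c_k$. Hence $12.384\le R\le12.411$, and in particular $\kappa>0$.

Equations (\ref{eq:main}) and (\ref{eq:conserved}) now give the result for the SCS.
\emph{With $\phi(r)=r^d(\ln\ln(1/r))^{1-d}$, almost surely}
\begin{equation}
\label{eq:scs}
\HH^\phi(K)=C\lim_{j\to\infty}\big(x_1^d+\dots+x_j^d\big),\qquad
C=\frac{d^{\,d+2}(1-d)^{1-d}}{2\,\Gamma(1+d)}\,R .
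\end{equation}
The coefficient of $R$ is $0.08927\ldots$, so
\begin{equation}
1.105<C<1.109 .
\end{equation}
In case (A) the constant does not depend on where the pieces are placed. The three
random lengths are exchangeable. So, unlike for the KCS, the constant is unchanged
if a piece chosen uniformly at random is deleted in place of the middle one.

For the dyadic SCS of Ref.~\cite{dyadic} the constant has a closed form. Its
generator makes one uniform cut and deletes one of the two pieces, chosen without
regard to size, with probability $1-p$, where $0<p<1$. Then
$\varrho(s)=(1+p)/(1+s)$ and $d=p$. In place of Eq.~(\ref{eq:ak}) we get
\begin{equation}
(kp+1)\,a_k=p\sum_{j=0}^ka_ja_{k-j}+(1-p)\,a_k .
\end{equation}
This determines $a_k$ for $k\ge2$ from $a_0=1$ and $a_1=\Gamma(1+p)$, and it is
solved by $a_k=\Gamma(1+p)^k$. In other words, $W$ has a Mittag-Leffler law. By
Eq.~(\ref{eq:type}), $\kappa^p=\Gamma(1+p)$. With
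$\phi(r)=r^p(\ln\ln(1/r))^{1-p}$ we obtain
\begin{equation}
\HH^\phi(K)=\frac{p^p(1-p)^{1-p}}{\Gamma(1+p)}\,W\qquad\text{almost surely}.
\end{equation}

\section{Fractal percolation (FP)}

In higher dimensions the shape of the covering sets matters as well as their size.
The standard example is Mandelbrot's FP \cite{mandelbrot}. The unit cube is divided
into $M=b^n$ equal cubes, and each is kept independently with probability $p$,
where $1/M<p<1$. Then $b^d=pM$, and we are in case (A) with $\alpha=d/n$ and
$\Theta=\omega_n/2^n$. The constant $\kappa$ follows from an argument of Harris
\cite{harris}. Decomposing $W$ at the first generation gives
\begin{equation}
\Lambda(b^d\theta)=M\ln\big(1-p+pe^{\Lambda(\theta)}\big),
\end{equation}
and hence $M\Lambda(\theta)+M\ln p\le\Lambda(b^d\theta)\le M\Lambda(\theta)$ for
$\theta\ge0$. So $M^{-k}\Lambda(b^{kd}\theta)$ decreases to a convex function
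$\Psi(\theta)$, with
\begin{equation}
\Psi(b^d\theta)=M\Psi(\theta),\qquad
0\le\Lambda(\theta)-\Psi(\theta)\le\frac{M}{M-1}\ln\frac1p .
\end{equation}
The function $\theta^{-n/d}\Psi(\theta)$ is periodic in $\ln\theta$. It is positive
because $\Lambda(\theta)\ge\theta$, and its maximum is $\kappa$. Therefore, with
$\phi(r)=r^d(\ln\ln(1/r))^{1-d/n}$, almost surely
\begin{equation}
\HH^\phi(K)=\Big(\frac dn\Big)^{d/n}\Big(1-\frac dn\Big)^{1-d/n}
\Big(\frac{2^n}{\omega_n\kappa}\Big)^{d/n}W,\qquad
\kappa=\max_{1\le\theta\le b^d}\frac{\Psi(\theta)}{\theta^{n/d}} .
\end{equation}
Although the set is built from cubes, the coverings that attain this value in
section II consist of balls.

\section{Summary}

We have determined the Hausdorff measure of random recursive sets together with its
numerical factor. The factor in Eq.~(\ref{eq:main}) contains a constant $\kappa$,
which describes the large values of the conserved quantity, and a constant
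$\Theta$, which describes how tightly cells can be packed. For the SCS the
conservation law of Ref.~\cite{hhp} thereby becomes an identity for each
realization: the sum of the $d_f$th powers of the interval sizes converges to the
Hausdorff measure of the limit set divided by the constant $C$ of
Eq.~(\ref{eq:scs}). That constant is specified by a recursion and enclosed between
$1.105$ and $1.109$; we have no closed form for it. We also obtained the constant
for the dyadic SCS and for FP in every dimension, and showed that random deletion
halves the measure of the KCS.

Generators with an unbounded number of pieces are not covered. Nor are those whose
correct gauge has $\beta<n$ but which fail the hypotheses of case (B), for instance
because $\Lambda(\theta)/\theta^{1/\alpha}$ oscillates. For the latter our proof
still gives the lower bound in Eq.~(\ref{eq:lower}) whenever $\Theta$ is finite.

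\end{document}
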